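\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\DO}{\mathcal D\Omega}
\newcommand{\FC}{\mathcal FC_{\mathrm b}^\infty}
\newcommand{\w}{\mathbf w}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\AS}{\operatorname{AS}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\epf}{\quad$\blacksquare$\medskip}

\begin{document}

\begin{center}\Large\bf
ESSENTIAL SELF-ADJOINTNESS OF LAPLACIANS\\[1mm]
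ON DIFFERENTIAL FORMS OVER CONFIGURATION\\[1mm]
SPACES WITH GIBBS MEASURES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Bochner and de Rham Laplacians on forms of any degree over a configuration space are shown to be essentially self-adjoint on cylinder forms, together with all their powers, for Gibbs measures with smooth or Lennard-Jones type pair potentials. The activity and the temperature are arbitrary. Uniqueness of the $L^2$ de Rham complex follows.
\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}. 60G55, 58A14, 47B25, 82B21

\tableofcontents

\section{Introduction}

On a complete Riemannian manifold, all powers of $d+d^*$ are essentially self-adjoint on compactly supported forms \cite{Ch}. Thus the $L^2$ de Rham complex and the heat flow on forms need no boundary conditions at infinity. In infinite dimensions there is no general theorem of this kind, and each class of measures has to be studied separately. For lattice Gibbs measures on products of compact manifolds, see \cite{ADK}.

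The Riemannian geometry of the space $\Gamma_X$ of configurations in a manifold $X$ was developed in \cite{AKR1,AKR2}. Albeverio, Daletskii and Lytvynov \cite{ADL} introduced differential forms over $\Gamma_X$ and the Bochner and de Rham Laplacians of a Poisson measure. They proved that these operators are essentially self-adjoint on cylinder forms whenever their counterparts on $X$ are essentially self-adjoint \cite[Theorems 3.4 and 3.6]{ADL}, and they went on to compute the $L^2$-cohomology \cite{ADL2}. Their proof separates variables, which is possible only without interaction. For Gibbs measures, both Laplacians were constructed in \cite{ADKL} as generators of closed forms, and a Weitzenb\"ock formula was obtained. To our knowledge, their essential self-adjointness has not been established in any positive degree.

For functions, the closest result is due to Choi, Park and Yoo \cite{CPY}. They proved essential self-adjointness of the Dirichlet operator for a class of Gibbs measures. For interactions of infinite range, the core in their erratum contains nonlocal functions. For singular potentials, uniqueness of finite-dimensional generators is proved in \cite{KKR}, and the equality of two natural infinite-volume Dirichlet forms is studied in \cite{KOT}. The recent self-adjointness theorems of \cite{Jun} and \cite{DSS} concern other operators, coming from birth-and-death dynamics and from the Gamma measure.

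Here we extend the self-adjointness theorems of \cite{ADL} to interacting systems, in every degree and for every power of the Laplacians (Theorem~\ref{main}). The manifold $X$ has bounded geometry and polynomial volume growth. The potential may have infinite range and a repulsive singularity of any positive power order. Of the Gibbs measure we require only uniform local moment bounds, so that every Ruelle measure of the Lennard-Jones gas in $\R^3$ is covered. We also record that, for Poisson measures, the same conclusion holds on every complete manifold.

The main obstacle is that the heat flow on forms has no maximum principle, while the Weitzenb\"ock term is in general unbounded below. We therefore use only $L^2$ estimates. We freeze the particles at distance of order $R$ from a fixed point, and stop the evolution at rare, crowded configurations. Positivity of the de Rham Laplacian and a many-particle Hardy inequality bound all Sobolev norms of the resulting heat flow by $R^{o(1)}$. On the other hand, the frozen and the true Laplacian commute up to a negative power of $R$. Together, these facts give convergence in all graph norms.

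Several tools are borrowed. Approximating evolutions are used to prove self-adjointness in \cite{Wi,AKR0,CPY}. Our energy estimates follow the pattern known for degenerate parabolic equations \cite{OR}, and the exponential weights are those of Agmon \cite{Ag}. The vector field in the Hardy inequality is a localized version of the one used by Lu and Mattingly \cite{LM} in a Lyapunov function.

\section{Differential forms and Gibbs measures}

We first recall the objects of \cite{ADL} and state our assumptions. We then construct a space of smooth tensor fields which the Laplacians leave invariant.

\subsection{Tensor fields and cylinder forms}

Let $X$ be a complete, connected, oriented, noncompact Riemannian manifold with distance $r(x,y)$ and a fixed point $o$. Let $\sigma=e^{-U}\mathrm{vol}$ with $U\in C^\infty(X)$, and put $\beta_\sigma=-\nabla U$. The space $\Gamma_X$ consists of the locally finite subsets $\gamma$ of $X$. We write $\la\varphi,\gamma\ra=\sum_{x\in\gamma}\varphi(x)$ and $T_\gamma=\bigoplus_{x\in\gamma}T_xX$.

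A tensor field $Z$ of rank $l$ takes values in the Hilbert spaces
\[
T_\gamma^{\otimes l}=\bigoplus_{(x_1,\dots,x_l)\in\gamma^l}T_{x_1}X\otimes\dots\otimes T_{x_l}X ,
\]
whose norm is denoted by $|\cdot|$. In the component $(x_1,\dots,x_l)$, we say that the $i$-th slot sits at $x_i$. The $n$-forms are the antisymmetric fields of rank $n$.

Let $\nabla_x$ be the covariant derivative with respect to the point $x\in\gamma$, and let $\nabla Z=(\nabla_xZ)_{x\in\gamma}$, the new slot being the first. For a function $a$ on $X$, the operator $a_i$ multiplies each component by $a(x_i)$. We abbreviate $a_1\nabla Z$ to $a\nabla Z$. The field $Y^t$ is $Y$ with its first two slots exchanged.

Let $\DO^0=\FC$ be the set of functions $g(\la\psi_1,\gamma\ra,\dots,\la\psi_k,\gamma\ra)$ with $g\in C_{\mathrm b}^\infty(\R^k)$ and $\psi_i\in C_0^\infty(X)$. For $n\ge1$, let $\DO^n$ be the span of the forms
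\begin{equation}\label{cyl}
\sum_{x_1,\dots,x_m\in\gamma\ \mathrm{distinct}}F(\gamma\setminus\{x_1,\dots,x_m\})\,\omega_1(x_1)\wedge\dots\wedge\omega_m(x_m).
\end{equation}
Here $F\in\FC$, and the $\omega_i$ are smooth compactly supported forms on $X$ whose degrees are positive and add up to $n$. This set is dense in the square-integrable $n$-forms, and it is contained in the set denoted by $\DO^n$ in \cite{ADL}.

\begin{definition}\rm
A tensor field $Z$ belongs to $\cL$ if there is a compact $\Delta\subset X$ such that $Z(\gamma)=Z(\gamma\cap\Delta)$, the field $Z(\{x_1,\dots,x_N\})$ extends smoothly to $X^N$ for each $N$, and each $|\nabla^kZ|$ is bounded by a polynomial in the cardinality of $\gamma\cap\Delta$.
\end{definition}

\subsection{Gibbs measures}

Our assumption on the manifold is the following.

\begin{itemize}
\item[(G)] The injectivity radius is positive. The curvature tensor and $\beta_\sigma$ are bounded together with all their covariant derivatives. For some $\nu\ge1$, we have $\mathrm{vol}\,B(x,t)\le Ct^\nu$ for all $x\in X$ and $t\ge1$.
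\end{itemize}

Fix $r_0\in(0,1)$ such that $10r_0$ is less than the injectivity radius and each $r(\cdot,z)$ is convex on $B(z,10r_0)$.

\begin{itemize}
\item[(P)] The pair potential is $\phi(x,y)=\phi_0(x,y)+u(r(x,y))$. The function $\phi_0\in C^\infty(X^2)$ is symmetric and, for some $\delta\in(0,1]$,
\[
|\nabla^k\phi_0(x,y)|\le C_k(1+r(x,y))^{-\nu-\delta},\qquad k\ge1 .
\]
Either $u=0$ (the {\it regular case}), or $u\in C^\infty(0,\infty)$ vanishes on $[r_0,\infty)$ and, for some $\alpha,c>0$ and all small $t$,
\[
-u'(t)\ge c\,t^{-1-\alpha},\qquad |u^{(k)}(t)|\le C_kt^{-k-\alpha},\quad k\ge1
\]
(the {\it singular case}).
\end{itemize}

All cut-offs will be built from one smooth nondecreasing function $G$ with $G=0$ on $(-\infty,1]$, $G=1$ on $[2,\infty)$, and $|G^{(k)}|^2\le C_kG$. The usual construction from $e^{-1/t}$ has these properties. Let $\{z_j\}_{j\ge1}$ be a maximal $r_0/2$-separated subset of $X$, and put
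\[
\varphi_j=G\big(3-r(\cdot,z_j)/r_0\big),\qquad
M_j(\gamma)=\la\varphi_j,\gamma\ra+\sum_{x\ne y\in\gamma}\frac{\varphi_j(x)\varphi_j(y)}{r(x,y)} .
\]
The last sum is omitted in the regular case. The supports of the $\varphi_j$ have bounded overlap, and each ball of radius $r_0/2$ lies in some set $\{\varphi_j=1\}$. We consider probability measures $\mu$ on $\Gamma_X$ such that

\begin{itemize}
\item[(M)] $\sup_j\int M_j^p\,d\mu<\infty$ for all $p<\infty$.
\end{itemize}

Such a $\mu$ is called a (canonical) {\it Gibbs measure} if, for each bounded open $\Lambda$, the conditional law of the points in $\Lambda$, given their number $N$ and $\eta=\gamma\setminus\Lambda$, is the measure on $\Lambda^N$
\[
\mu_{\Lambda,\eta,N}=\mathrm{const}\cdot\exp\Big(-\sum_{i<j}\phi(x_i,x_j)-\sum_i\sum_{y\in\eta}\big[\phi(x_i,y)-\phi_0(o,y)\big]\Big)\sigma^{\otimes N}.
\]
The series converges a.s.\ by (P) and (M).

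\begin{remark}\label{examples}\rm
Suppose that $e^{-U}$ and $\phi_0$ are bounded and that $\sup_x\int\phi^-(x,y)\,\sigma(dy)<\infty$. Then (M) holds for every grand canonical Gibbs measure whose correlation functions satisfy the Ruelle bound $k^{(m)}\le\xi^m$. Indeed, this bound controls all moments of the local particle numbers. Together with the Georgii--Nguyen--Zessin formula, it also gives
\[
k^{(2)}(x,y)\le e^{-\phi(x,y)}\exp\Big(\xi\int\big(e^{\phi^-(x,z)+\phi^-(y,z)}-1\big)\,\sigma(dz)\Big)\le Ce^{-\phi(x,y)} .
\]
In the singular case this controls all moments of the largest inverse distance in $\supp\varphi_j$, and (M) follows by the Cauchy--Schwarz inequality.

The Ruelle bound is automatic if $\phi\ge0$. On $\R^d$ it holds, at any activity, for all tempered Gibbs measures (Ruelle measures) of a superstable, lower regular potential with $1-e^{-\phi}$ integrable \cite{Ru}. An example satisfying (P) is the Lennard-Jones potential $c_1|x-y|^{-12}-c_2|x-y|^{-6}$, $c_1,c_2>0$, on $\R^3$.
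\end{remark}

For the rest of this section, (G), (P) and (M) hold and $\mu$ is Gibbs. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ scalar product and norm. Put
\begin{gather*}
b_x=\beta_\sigma(x)-\sum_{y\in\gamma\setminus\{x\}}\nabla_x\phi(x,y),\qquad
\nabla^*Y=-\sum_{x\in\gamma}\big(\operatorname{tr}\nabla_xY_x+\la b_x,Y_x\ra\big),\\
S=\bigoplus_{x\in\gamma}\big(\mathrm{Ric}(x)-\nabla\beta_\sigma(x)\big)+\sum_{\{x,y\}\subset\gamma}\nabla^2\phi(x,y).
\end{gather*}
Here $Y_x$ is the part of $Y$ whose first slot sits at $x$, and the contractions are taken in that slot. Let $S_i$ be $S$ acting on the $i$-th slot. Integration by parts on $\Lambda^N$ and the Ricci identity give
\begin{align}
(\nabla^*Y,Z)&=(Y,\nabla Z),\label{ibp}\\
\nabla\nabla^*Y&=\nabla^*(\nabla Y)^t+(S_1+\cR)Y,\label{ricci}\\
(\nabla^*Y,\nabla^*Y')&=((\nabla Y)^t,\nabla Y')+((S_1+\cR)Y,Y').\label{boch}
\end{align}
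The operator $\cR$ is the curvature tensor of $X$ acting on the first slot and on each other slot that sits at the same point. It is bounded and symmetric, and it preserves each component.

These identities hold for $\mu_{\Lambda,\eta,N}$, and hence for $\mu$, when the first slots of $Y$ and $Y'$ are confined to a compact subset of $\Lambda$. In that situation \eqref{ibp} and \eqref{boch} involve only derivatives with respect to points of $\Lambda$. In the singular case the fields may have power singularities at collisions, since the density vanishes there to infinite order.

\subsection{Weighted Sobolev spaces}

Using a partition of unity, choose a smooth $\varrho\ge1$ on $X$ such that $\varrho-r(o,\cdot)$ and all $\nabla^k\varrho$, $k\ge1$, are bounded. For $p\in\mathbb N$, put
\[
g_p=\Big(1+\sum_{j\ge1}\varrho(z_j)^{-\nu-1}M_j^p\Big)^p .
\]
By (M), $g_p$ has all moments. Products of the $g_p$, as well as $|\nabla g_p|$, are bounded by $Cg_{p'}$ for a suitable $p'$. For each $k\ge1$ and $\eps>0$ there is $p$ such that
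\begin{equation}\label{kernel}
\sum_{y\in\gamma\setminus\{x\}}(1+r(x,y))^{\delta/2}|\nabla^k\phi(x,y)|\le Cg_p\,\varrho(x)^\eps,\qquad x\in\gamma .
\end{equation}
Indeed, the left side is at most $C\sum_j(1+r(x,z_j))^{-\nu-\delta/2}(1+M_j)^{C_k}$. It remains to use $M_j\le g_p^{1/p^2}\varrho(z_j)^{(\nu+1)/p}$ and $\varrho(z_j)\le C\varrho(x)(1+r(x,z_j))$.

Let $R\ge1$ be a parameter. Let $w_\kappa$ multiply the component $(x_1,\dots,x_l)$ by $(1+R^{-1}\sum_i\varrho(x_i))^\kappa$, and define
\[
\|Z\|_{k,p,\kappa}=\sum_{i\le k}\|g_pw_\kappa\nabla^iZ\|,\qquad 0\le\kappa<\delta/4 .
\]
Let $\cS$ be the completion of $\cL$, in each rank, with respect to all these norms. It does not depend on $R$, and it is embedded in $L^2$ by \eqref{ibp}. The $n$-forms in $\cS$ make up the space $\cS\Omega^n$.

\begin{definition}\rm
We write $s_R\preceq s_R'$ if $s_R\le C_\eps R^\eps s'_R$ for each $\eps>0$ and all large $R$. A family $Z_R\in\cS$ is {\it tame} if $\|Z_R\|_{k,p,\kappa}\preceq1$ for all $k,p,\kappa$. A family of operators $T_R$ is {\it tame} if it maps tame families to tame families. It is {\it small} if $R^{\delta/4}T_R$ is tame.
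\end{definition}

A {\it diagonal operator} is given by a tensor on $X$, bounded with all derivatives, acting on slots that sit at one point. To define a {\it pair operator}, take $k\ge2$ and one of the $2^k$ blocks $\tau(x,y)$ of $\nabla^k\phi(x,y)\in(T_xX\oplus T_yX)^{\otimes k}$. Then contract one slot of $\sum_{x\ne y\in\gamma}\tau(x,y)$ with one slot of $Z$. Thus $S_i$ and its covariant derivatives are finite sums of diagonal and pair operators.

\begin{lemma}\label{calculus}
{\rm1)} The operators $\nabla$ and $\nabla^*$, and all diagonal and pair operators, extend continuously to $\cS$ and are tame. The identities \eqref{ibp}--\eqref{boch} hold on $\cS$.

{\rm2)} Let $a=a_R$ satisfy $0\le a\le1$ and $|\nabla^ka|\le C_k/R$ for $k\ge1$. A pair operator becomes small when $\tau(x,y)$ is multiplied by $a(x)-a(y)$.
\end{lemma}

\pf Let $T$ be one of the operators in 1). We claim that, given $k$, $p$, $\kappa<\kappa'<\delta/4$ and $0<\eps\le\kappa'-\kappa$, there are $p'$ and $C$ independent of $R$ with
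\begin{equation}\label{cont}
\|TZ\|_{k,p,\kappa}\le CR^\eps\|Z\|_{k+1,p',\kappa'},\qquad Z\in\cL .
\end{equation}
This is clear for $\nabla$ and for diagonal operators.

Let $T$ be a pair operator. The term $\tau(x,y)$ links two components which differ only in slots sitting at $x$ or $y$, and each of them has such a slot. Its contribution to the matrix of $w_\kappa Tw_{\kappa'}^{-1}$ is therefore at most
\[
C|\tau(x,y)|\,(1+r(x,y))^{\kappa'}\big(1+(\varrho(x)+\varrho(y))/R\big)^{\kappa-\kappa'} .
\]
Fixing a row or a column fixes one of the two points. By \eqref{kernel}, all row and column sums are at most $CR^\eps g_{p''}$ for some $p''$. Schur's test gives $|w_\kappa TZ|\le CR^\eps g_{p''}|w_{\kappa'}Z|$, and the Leibniz rule gives \eqref{cont}. The same argument proves 2), because $|a(x)-a(y)|\le C(r(x,y)/R)^{\delta/4}$ and $\kappa'+\delta/4<\delta/2$.

For $T=\nabla^*$, repeated use of \eqref{ricci} reduces \eqref{cont} to $k=0$. Let $h=g_pw_\kappa$, with $w_\kappa$ acting on all slots but the first. Then $h\nabla^*Y=\nabla^*(hY)+\la\nabla h,Y\ra$ and $|\nabla h|\le Cg_{p'}w_\kappa$. By \eqref{boch},
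\[
\|\nabla^*(hY)\|^2\le\|\nabla(hY)\|^2+\|h(S_1+\cR)Y\|\,\|hY\| ,
\]
and \eqref{cont} follows from the cases already treated.

Finally, multiply $\tau(x,y)$ and the pair terms of $b$ by $G(3-\varrho(x)/l)G(3-\varrho(y)/l)$ and, in the singular case, by $G(l\,r(x,y))$. This turns $TZ$ into an element of $\cL$, which tends to $TZ$ in all the norms as $l\to\infty$, by dominated convergence. Thus $T\cL\subset\cS$, and the rest follows by continuity.\epf

\begin{lemma}\label{dense}
The set $\DO^n$ is dense in $\cS\Omega^n$.
\end{lemma}

\pf It is enough to approximate an $n$-form $Z\in\cL$. Let $\Delta$ be its compact set, and let $0\le\psi\in C_0^\infty(X)$ equal $1$ on an open set $O\supset\Delta$. Put $F_l=1-G(\la\psi,\gamma\ra/l)$. Then $F_lZ\to Z$ in $\cS$, so we may fix $l$ and approximate $F_lZ$.

By M\"obius inversion,
\[
Z(\gamma)=\sum_{\xi\subset\gamma\cap\Delta}\hat Z(\xi),\qquad\hat Z(\xi)=\sum_{\xi'\subset\xi}(-1)^{|\xi\setminus\xi'|}Z(\xi').
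\]
On $k$-point sets, $\hat Z$ is a smooth form on $X^k$ supported in $\Delta^k$. Only $k\le2l$ contributes to $F_lZ$. Approximate these forms in $C_0^\infty(O^k)$ by sums of products $\omega_1(x_1)\wedge\dots\wedge\omega_k(x_k)$, where factors of degree zero are allowed. This approximates $F_lZ$ in $\cS$.

Summing such a product over distinct points gives an expression \eqref{cyl} in which $F$ is a polynomial in functions $\la\psi_i,\cdot\ra$, $\psi_i\in C_0^\infty(O)$. Multiplication by $F_l$ replaces $F$ by $(1-G((m+\la\psi,\cdot\ra)/l))F$. This function lies in $\FC$, since the $\la\psi_i,\cdot\ra$ are bounded on its support.\epf

\section{Laplace operators on differential forms}

In this section we state the main theorem, derive its consequences, and treat the Poisson measure.

\subsection{Bochner and de Rham Laplacians}

On $n$-forms, put $d^\Gamma=\sqrt{n+1}\,\AS\nabla$ and $d^{\Gamma*}=\sqrt n\,\nabla^*$, where $\AS$ is the antisymmetrization. The Laplacians of \cite{ADL,ADKL} are
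\[
H^{\mathrm B}_\mu=\nabla^*\nabla,\qquad H_\mu^{\mathrm R}=d^\Gamma d^{\Gamma*}+d^{\Gamma*}d^\Gamma .
\]
By Lemma~\ref{calculus}, they are continuous, symmetric and nonnegative on $\cS\Omega^n$. Identity \eqref{ricci} gives the Weitzenb\"ock formula of those papers:
\begin{equation}\label{weitz}
H_\mu^{\mathrm R}=H_\mu^{\mathrm B}+V,\qquad V=\sum_{1\le i\le j\le n}V_{ij}.
\end{equation}
Here $V_{ii}=S_i$. For $i<j$, $V_{ij}$ is a symmetric diagonal operator, given by the curvature tensor acting on the slots $i$ and $j$. In particular,
\begin{equation}\label{aij}
a_iV_{ij}=a_jV_{ij}\quad\text{for every function $a$ on $X$.}
\end{equation}

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] {\rm(G)} and {\rm(P)} are satisfied, and $\mu$ is a Gibbs measure satisfying {\rm(M)};
\item[{\rm(b)}] $\mu$ is the Poisson measure with intensity $\sigma$, with no further condition on $X$ or $\sigma$.
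\end{itemize}
Then, for all $n\ge0$ and $k\ge1$, the operators $(H_\mu^{\mathrm B})^k$ and $(H_\mu^{\mathrm R})^k$ are essentially self-adjoint on $\DO^n$ in the space $L^2_\mu\Omega^n$ of square-integrable $n$-forms.
\end{theorem}

\begin{remark}\rm
Case (b) contains the self-adjointness statements of \cite[Theorems 3.4 and 3.6]{ADL}, and it follows easily from \cite{ADL} and \cite{Ch}. The substance of the theorem is case (a), which is proved in Section~\ref{sec4}. It applies to the measures of Remark~\ref{examples} whether or not the Gibbs measure is unique. No lower bound on $V$ is assumed. For the Lennard-Jones potential, $\nabla^2\phi$ has eigenvalues of order $-|x-y|^{-14}$.
\end{remark}

\begin{remark}\rm
The theorem does not cover hard cores, logarithmic singularities, or interacting systems on manifolds of exponential growth.
\end{remark}

\subsection{Uniqueness of the de Rham complex}

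\begin{corollary}
In case {\rm(a)} the following statements hold.

{\rm1)} All powers of $d^\Gamma+d^{\Gamma*}$ are essentially self-adjoint on the algebraic sum $\bigoplus_n\DO^n$.

{\rm2)} The closure $d_{\min}$ of $d^\Gamma|_{\DO^n}$ equals the adjoint $d_{\max}$ of $d^{\Gamma*}|_{\DO^{n+1}}$.

{\rm3)} Let $\mathcal H^n$ be the orthogonal complement of $H_\mu^{\mathrm R}\DO^n$. Its elements are closed and coclosed, and
\[
L^2_\mu\Omega^n=\mathcal H^n\oplus\overline{d^\Gamma\DO^{n-1}}\oplus\overline{d^{\Gamma*}\DO^{n+1}} .
\]
\end{corollary}

\pf By Lemmas~\ref{calculus} and \ref{dense}, we may replace $\DO^n$ by $\cS\Omega^n$.

1) Let $D=d^\Gamma+d^{\Gamma*}$. After complexification, the ranges of $D^k\pm i$ contain the range of $(H^{\mathrm R}_\mu)^k+1$, which is dense.

2) We use the theory of Hilbert complexes \cite{BL}. The Laplacian of the complex $d_{\max}$ is a self-adjoint extension of $H_\mu^{\mathrm R}$, so it is the closure $\bar H$ of $H_\mu^{\mathrm R}$. Hence $e^{-t\bar H}$ commutes with $d_{\max}$. Its range lies in $\operatorname{Dom}\bar H\subset\operatorname{Dom}d_{\min}$. Now let $t\to0$.

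3) We have $\mathcal H^n=\ker\bar H$. The identity $(\bar HW,W)=\|d^\Gamma W\|^2+\|d^{\Gamma*}W\|^2$ extends from the core to $\operatorname{Dom}\bar H$. So the elements of $\mathcal H^n$ are closed and coclosed, and the three summands are orthogonal. The sum of the last two contains the range of $\bar H$.\epf

\subsection{The Poisson measure}

\noindent{\it Proof of Theorem~\ref{main} in case} (b). Call a subspace a {\it full core} of a nonnegative self-adjoint operator if it is a core for each power. By the spectral theorem, algebraic tensor products and direct sums of full cores are full cores for tensor sums and direct sums. The projection of a full core onto a reducing subspace is a full core of the restriction.

By part 1) of \cite[Theorems 3.4 and 3.6]{ADL}, either Laplacian is unitarily equivalent on $\DO^n$ to a tensor sum of two operators. The first is the Dirichlet operator $H_{\pi_\sigma}$ on functions. The second is a direct sum of restrictions, to reducing subspaces, of the corresponding Laplacians on $X^m$, $m\le n$. The image of $\DO^n$ is the tensor product of $\FC$ and the span of the symmetrized forms $\omega_1\wedge\dots\wedge\omega_m$.

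Chernoff's theorem \cite{Ch} says that, on a complete manifold, all powers of a formally symmetric first order operator with bounded principal symbol are essentially self-adjoint on $C_0^\infty$. Apply it on $(X^m,\sigma^{\otimes m})$ to $d+d^*$ and to $\left(\begin{smallmatrix}0&\nabla^*\\ \nabla&0\end{smallmatrix}\right)$. Since sums of products are dense in $C_0^\infty$, the second factor above is a full core. Likewise, $C_0^\infty(X)$ is a full core for the Dirichlet operator of $\sigma$.

The second quantization of the latter operator is $H_{\pi_\sigma}$ \cite{AKR1}. Thus the polynomials $F=g(\la\psi_1,\cdot\ra,\dots,\la\psi_l,\cdot\ra)$, $\psi_i\in C_0^\infty(X)$, form a full core for $H_{\pi_\sigma}$. By the chain rule, $H_{\pi_\sigma}^kF$ is a finite sum of derivatives of $g$ times such polynomials. Cutting off $g$ and using dominated convergence, we see that $\FC$ is also a full core.\epf

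\section{Localized Laplacians and their semigroups}\label{sec4}

From now on we are in case (a). Fix $n$ and write $H=\nabla^*\nabla+V$, where $V$ is either $0$ or the operator in \eqref{weitz}. The parameter $R$ is large. Constants $C$ may depend on ranks and on orders of differentiation, but not on $R$.

Put $\varphi_0=\varrho^{-\nu-\delta/2}$ and $N_j=\la\varphi_j,\gamma\ra$ for $j\ge0$. By (M), $M_0:=N_0$ has all moments. Let $K$ be the least integer with
\begin{equation}\label{K}
K\ge(\log R)^3,\qquad\sup_{j\ge0}\mu(M_j>K/2)\le R^{-4\nu-4} .
\end{equation}
Chebyshev's inequality gives $K\preceq1$. Hence $L=\exp\sqrt{\log K\log R}$ satisfies $L\preceq1$, and $K^C=o(L)$ for every $C$.

Fix an integer $q\ge2$, with $q\ge1+\alpha$ in the singular case, and put
\[
a=G(3-\varrho/R)^q,\qquad\Lambda=\{\varrho<3R\},\qquad J=\{0\}\cup\{j\ge1:\varrho(z_j)\le10R\}.
\]
Then $|\nabla^ka|\le C/R$ for $k\ge1$, and $|J|\le CR^\nu$. Define
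\[
V_a=\sum_{i\le j}a_iV_{ij}a_i,\qquad H_a=\nabla^*a_1^2\nabla+V_a,\qquad\cE(Z)=\|a\nabla Z\|^2+(V_aZ,Z).
\]
On fields of rank greater than $n$, the operators $V$ and $V_a$ act on the last $n$ slots.

\subsection{Hardy inequality and coercivity}

In this subsection, norms refer to $\mu_{\Lambda,\eta,N}$. The constants do not depend on $\eta$ or $N$, so the estimates hold for $\mu$ as well. A field is called {\it admissible} if it is smooth on $\Lambda^N$, is bounded together with its derivatives, and vanishes unless $N_j\le2K$ for all $j\in J$. These inequalities for the $N_j$ imply
\begin{equation}\label{good}
\sup_{x\in\Lambda}\sum_{y\in\gamma}(1+r(x,y))^{-\nu-\delta/2}+\sup_{y\in X}\sum_{x\in\gamma\cap\Lambda}(1+r(x,y))^{-\nu-\delta/2}\le CK .
\end{equation}
(In the first sum, the points with $\varrho(y)>9R$ are controlled by $N_0$.)

In the singular case put, for $j\ge1$,
\[
c_j=a\,G\big(4-r(\cdot,z_j)/r_0\big)^q,\qquad
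\Theta_j=\sum_{x\ne y\in\gamma}c_j(x)\,\frac{G(3-r(x,y)/r_0)}{r(x,y)^{1+\alpha}},\qquad s=\frac{2+\alpha}{1+\alpha}.
\]
Note that $c_j=a$ on $\supp\varphi_j$ and that $1<s<2$. In the regular case put $\Theta_j=0$.

\begin{lemma}\label{hardy}
For every admissible $Z$ and every $j\ge1$,
\[
\|\Theta_jZ\|^2\le K^C\big(\|a\nabla Z\|^2+\|Z\|^2\big).
\]
\end{lemma}

\pf We drop the index $j$. Let $h$ be smooth, with $h(t)=t$ for $t\le r_0$ and $h$ constant for $t\ge2r_0$. The functions $h_z=h(r(\cdot,z))$ are convex on $B(z,r_0)$ and have uniformly bounded Hessians elsewhere. Define the vector field
\[
v_x=c(x)\sum_{z\in\gamma\setminus\{x\}}\nabla h_z(x).
\]
On the support of $Z$, it involves at most $CK$ points. Moreover, $|v_x|\le CKc(x)$ and $\operatorname{div}_xv_x\ge-CK$ there.

Consider a pair $x,y\in\gamma$ with $r=r(x,y)\le r_0$. Let $e$ be the unit tangent of the geodesic from $y$ to $x$. Then
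\[
\nabla_vr=c(x)+c(y)+\sum_{z\ne x,y}\big(c(x)\la\nabla h_z(x),e\ra-c(y)\la\nabla h_z(y),e\ra\big).
\]
Semiconvexity gives $\la\nabla h_z(x),e\ra-\la\nabla h_z(y),e\ra\ge-Cr$, so that
\[
\nabla_vr\ge(1-CKr)(c(x)+c(y))-CK|c(x)-c(y)| .
\]
Since $c^{1/q}$ is uniformly Lipschitz, Young's inequality bounds the last term by $\frac14(c(x)+c(y))+(C'Kr)^q$. Hence, for $r\le1/(4CK)$,
\[
\nabla_vr\ge\tfrac12(c(x)+c(y))-(C'Kr)^q .
\]

The contribution of $u$ to $\la b,v\ra$ is the sum of $-u'(r)\nabla_vr$ over at most $CK^2$ pairs. Pairs with $r>1/(4CK)$ contribute $O(K^C)$. So do $\beta_\sigma$ and $\phi_0$, by \eqref{good}. Using (P) and $q\ge1+\alpha$, we obtain
\[
\Theta\le-C\,\nabla^*v+K^C .
\]
Next, $c(y)\le C(c(x)+r^q)$ and $c(x)^2r^{-2-\alpha}\le(c(x)r^{-1-\alpha})^s$. Differentiating $\Theta$ term by term therefore gives $|\nabla_v\Theta|\le K^C(1+\Theta^s)$. Also $|\nabla_vZ|\le K^C|a\nabla Z|$, because $c\le a$.

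Multiply the last display by $\Theta|Z|^2$ and integrate by parts:
\[
\|\Theta Z\|^2\le K^C\int\Big((1+\Theta^s)|Z|^2+\Theta\,|Z|\,|a\nabla Z|\Big)\,d\mu_{\Lambda,\eta,N}.
\]
Since $s<2$, Young's inequality finishes the proof.\epf

In the next lemma it is essential that the constant in front of $\|Z\|^2$ does not depend on $K$.

\begin{lemma}\label{coercive}
If $Z$ is admissible and antisymmetric in its last $n$ slots, then, for every $j\ge1$,
\[
\|a\nabla Z\|^2+\|\Theta_jZ\|^2\le K^C\big(\cE(Z)+C\|Z\|^2\big).
\]
\end{lemma}

\pf By Lemma~\ref{hardy}, it suffices to bound the first term, and we may assume that $V\ne0$. We prove two inequalities:
\begin{align}
\cE(Z)&\ge\tfrac12\|a\nabla Z\|^2-K^{C_1}\|Z\|^2,\label{c1}\\
\cE(Z)&\ge-R^{-1}\|a\nabla Z\|^2-C\|Z\|^2.\label{c2}
\end{align}
Their convex combination with weight $K^{-C_1}$ on \eqref{c1} gives the lemma, because $K^{C_1}/R\to0$.

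By the Cauchy--Schwarz inequality and \eqref{good}, $|\la V_aZ,Z\ra|$ is at most
\[
CK|Z|^2+C\sum_i\sum_{\bar x}|Z_{\bar x}|^2\sum_{y\in\gamma:\,0<r(x_i,y)\le r_0}a(x_i)^2r(x_i,y)^{-2-\alpha}.
\]
Here $\bar x$ runs over the components and $i$ over the last $n$ slots, and the second term is absent in the regular case. If $x_i\in\supp\varphi_j$, the inner sum is at most $\Theta_j^s\le\eps\Theta_j^2+\eps^{-s/(2-s)}$. Apply Lemma~\ref{hardy} to $(\varphi_j)_iZ$ and sum over $j$, using $\sum_j\varphi_j^2\ge1$ and bounded overlap. This gives, for $0<\eps<1$,
\[
|(V_aZ,Z)|\le\eps K^C\big(\|a\nabla Z\|^2+\|Z\|^2\big)+C\big(K+\eps^{-s/(2-s)}\big)\|Z\|^2 .
\]
Taking for $\eps$ a negative power of $K$ proves \eqref{c1}.

For \eqref{c2}, reorder the slots so that the $n$ antisymmetric ones come first, and put $Y=a_1Z$. Then $\nabla Y=a_2\nabla Z+Y'$ with $|Y'|\le CR^{-1}|Z|$. The field $Y'$ lives on the components with $x_1=x_2$, where $a_2=a_1$. If a tensor $B$ is antisymmetric in the slots $2,\dots,n+1$, then $|B|^2-n\la B^t,B\ra=(n+1)|\AS B|^2\ge0$, with $\AS$ taken over the first $n+1$ slots. Therefore
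\[
n\la(a_2\nabla Z)^t,a_2\nabla Z\ra=n\la(a_1\nabla Z)^t,a_1\nabla Z\ra\le|a\nabla Z|^2 .
\]
Also $n(S_1Y,Y)\le(V_aZ,Z)+C\|Z\|^2$. Now \eqref{boch} yields
\[
0\le n\|\nabla^*Y\|^2\le\cE(Z)+CR^{-1}\|a\nabla Z\|\,\|Z\|+C\|Z\|^2,
\]
which implies \eqref{c2}.\epf

\subsection{Probabilistic construction of the localized semigroup}

Let $C_0$ be the exponent of $K$ in Lemma~\ref{coercive} for fields of rank $n$. In the singular case put $r_*=K^{-1-(C_0+1)/\alpha}$. Define
\begin{gather*}
\Phi=\sum_{j\in J}G(N_j/K)+\sum_{x\ne y\in\gamma}G(5-\varrho(x)/R)\,G\big(r_*/r(x,y)\big),\\
\theta=1-G(4\Phi),\qquad P=L\,G(16\Phi),\qquad A_R=\theta^2H_a+P .
\end{gather*}
The second sum is omitted in the regular case. On $\{\Phi<1\}$ we have $N_j<2K$ for $j\in J$. There, in the singular case, each point of $\gamma\cap\Lambda$ is also at distance more than $r_*/2$ from all other points.

Let $\w$ multiply the component $(x_1,\dots,x_l)$ by
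\[
\max\{1,\varrho(x_1)/3R,\dots,\varrho(x_l)/3R\}^{\delta/4}.
\]
Then $w_\kappa\le C\w$ and $|\w(Y\otimes Z)|\le|\w Y|\,|\w Z|$. The weight $\w$ ignores slots sitting in $\Lambda$. So it commutes with $H_a$ and with $\nabla_x$ for $x\in\Lambda$.

We claim that
\begin{equation}\label{theta}
|\w\nabla^k\theta|\le K^C,\qquad|\w\nabla^kP|\le LK^C .
\end{equation}
Only $k\ge1$ and the set $\{\Phi<1\}$ matter. From $|G^{(k)}|^2\le C_kG$ and $|\nabla^k\varphi_0|\le C\varphi_0$ we get $|\w\nabla^kN_j|^2\le CN_j$. Consequently each summand $\Phi'$ of $\Phi$ satisfies $|\w\nabla^k\Phi'|^2\le K^C\Phi'$. A given point enters at most $CK$ nonzero summands. Hence $|\w\nabla^k\Phi|^2\le K^C\Phi$, and \eqref{theta} follows.

Since $P=L$ wherever $\nabla\theta\ne0$, we have $2|\nabla\theta|^2\le P/2$. For a scalar function $F$, the product rule gives $(H_aZ,F^2Z)=\cE(FZ)-\|\,|a\nabla F|Z\|^2$. Taking $F=\theta e^\psi$ and $Y=e^\psi Z$, we obtain
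\begin{equation}\label{ims}
(A_RZ,e^{2\psi}Z)\ge\cE(\theta Y)-2\big\|\,|a\nabla\psi|\,\theta Y\big\|^2+\tfrac12(PY,Y).
\end{equation}
This holds for the conditional measures and for $\mu$, whenever $Z$ and the function $\psi$ are smooth on $\Lambda^N$ and bounded with their derivatives.

Fix $f\in\DO^n$. From now on, constants may depend on $f$.

\begin{lemma}\label{exist}
Multiplication by $\theta$ and by $P$ is continuous on $\cS$ and tame. There is $W=W_R\in C^1([0,1];\cS\Omega^n)$ with
\begin{equation}\label{heat}
\partial_tW=-A_RW,\qquad W(0)=\theta f .
\end{equation}
It vanishes on $\{\Phi\ge1/2\}$. For fixed $R$, each $|\w\nabla^kW|$ is bounded.
\end{lemma}

\pf Here $R$ is fixed, and constants may depend on it. Let $\chi_l=G(3-\varrho/l)$ and $\chi=\chi_{9R/2}$. Define
\[
Q(y)=(1-\chi(y))\big(\nabla_x\phi_0(\cdot,y)|_\Lambda,\ (\varphi_j(y))_{j\in J}\big)\in\mathcal B_m:=C^m_{\mathrm b}(\Lambda;TX)\times\R^J .
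\]
For every $m$ we have $\|\nabla^kQ\|_{\mathcal B_m}\le C\varphi_0$ and $\|Q\|_{\mathcal B_m}\le C(1-\chi)\varphi_0$. The data of \eqref{heat} depend on $\gamma$ only through the points $\bar x=(x_1,\dots,x_N)$ in $\{\varrho\le9R\}$ and through $e=\la Q,\gamma\ra$. For instance, $N_j=\la\chi\varphi_j,\gamma\ra+e_j$.

Regard $e$ as a free parameter. Then \eqref{heat} is the following system on $X^N$:
\[
\partial_t\mathcal W=\theta^2\Big(\sum_ia(x_i)^2\Delta_{x_i}+\nabla_{\mathbf v}\Big)\mathcal W-(\theta^2V_a+P)\mathcal W,\qquad\mathbf v_x=a(x)^2b_x+\nabla(a^2)(x).
\]
Its coefficients have no singularities, because $\theta$ vanishes near collisions in $\Lambda$ in the singular case. Let $\xi_{\bar x}$ be the diffusion generated by the first operator on the right. Let $\mathbf P(t)$ be parallel translation back along $\xi_{\bar x}$ with potential $-(\theta^2V_a+P)$. The Feynman--Kac formula gives the solution
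\begin{equation}\label{FK}
\mathcal W(t,\bar x;e)=\mathsf E\,\mathbf P(t)\,(\theta f)(\xi_{\bar x}(t)).
\end{equation}
Only points in the compact set $\supp a$ move, and the diffusion coefficients have the smooth square roots $\theta a(x_i)$. We may thus use the differentiability of stochastic flows in initial points and parameters \cite{Ku}. For each $k$ and all large $m$, it shows that $\mathcal W$ is $C^k$ in $(t,\bar x,e)$, with derivatives bounded when $N$ and $\|e\|_{\mathcal B_m}$ are bounded.

By \eqref{FK}, $\mathcal W$ is an $n$-form which respects permutations of the points and ignores points with $\varrho\ge9R$. It vanishes where $\theta=0$.

Define $W$ by taking $e=\la Q,\gamma\ra$, and $W^{(l)}$ by taking $e=\la\chi_lQ,\gamma\ra$ with $l\ge20R$. Where these forms are nonzero, both $N$ and $\|e\|_{\mathcal B_m}\le Ce_0$ are bounded. Hence $W^{(l)}\in\cL$. By the chain rule, the fields $\w\nabla^k\partial_t^iW^{(l)}$ are uniformly bounded and converge pointwise to $\w\nabla^k\partial_t^iW$. Dominated convergence gives the assertions about $W$.

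The same truncation shows that $\theta\cL$ and $P\cL$ lie in $\cS$. The first assertion then follows from \eqref{theta}.\epf

\subsection{Estimates for the localized semigroup}

\begin{lemma}\label{tame}
The family $W_R(t)$ is tame, uniformly in $t\in[0,1]$.
\end{lemma}

\pf Until the last step, norms refer to $\mu_{\Lambda,\eta,N}$. The tensor $\nabla^kW$ still includes the derivatives with respect to the points of $\eta$. Put
\begin{gather*}
E_k=\|\w\nabla^kW\|^2,\qquad D_k=\|\theta\w\,a\nabla^{k+1}W\|^2,\\
\Pi_k=\|1_{\{P=L\}}\w\nabla^kW\|^2,\qquad E_{<k}=\sum_{i<k}E_i,\qquad D_{-1}=0 .
\end{gather*}

{\it Step 1: differentiating $H_a$.} Write $\nabla^kH_aW=H_a\nabla^kW+\mathcal C_kW$, so that $\mathcal C_0=0$. We claim that, for $k\ge1$, pointwise on $\{\Phi<1\}$,
\begin{equation}\label{Ck}
|\w\mathcal C_kW|\le K^C\Big(\frac{|\w\,a\nabla^{k+1}W|+|\w\nabla^kW|}{R}+|\w\,a\nabla^kW|+\sum_{i<k}|\w\nabla^iW|\Big).
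\end{equation}
We apply the Leibniz rule to $H_a=-\sum_xa(x)^2\Delta_x-\nabla_{\mathbf v}+V_a$. Exchanging two derivative slots produces diagonal terms whose order is lower by at least two. So a factor $a$ on any derivative slot may be moved to the first slot. There are four kinds of terms.

(i) The terms $\sum_x\nabla^i(a^2)(x)\otimes\nabla^{k-i}\Delta_xW$ with $i\ge1$. Different $x$ give orthogonal tensors, since a free slot sits at $x$. We have $|\nabla(a^2)|\le Ca/R$ and $|\nabla^i(a^2)|\le C/R$. So these terms are bounded by the fraction and the last sum in \eqref{Ck}.

(ii) The terms in which $i\ge1$ derivatives fall on $\mathbf v$. They are diagonal and pair operators, with bounded extra factors, applied to $\nabla^{k-i+1}W$. The contracted slot sits at some $x\in\supp a$. A pair $x,y$ changes $\w$ by a factor of at most $C(1+r(x,y))^{\delta/4}$. By \eqref{good}, the separation of points and Schur's test, these operators have weighted norm at most $K^C$. For $i\ge2$ the terms are of order less than $k$. For $i=1$ they carry either the factor $a(x)^2$ on the contracted slot or a factor $O(1/R)$.

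(iii) The terms $(\nabla^iV_a)\nabla^{k-i}W$ with $i\ge1$. They are of order less than $k$, and the same Schur test applies.

(iv) The curvature terms that arise when $\nabla^k$ is moved past $\Delta_x$ and past the derivative along $\mathbf v_x$. Again a free slot sits at $x$. Those of order $k$ contain $a(x)^2$ and a derivative at $x$. The others have lower order, and $|\mathbf v_x|\le K^C$.

This proves \eqref{Ck}.

{\it Step 2: derivatives of $\theta$.} Suppose that $Y$ vanishes on $\{\Phi\ge1/2\}$ and that its first slot is confined to $\supp a$. Then \eqref{boch} gives $\|\nabla^*Y\|\le\|(\nabla_xY)_{x\in\gamma\cap\Lambda}\|+K^C\|Y\|$. Take $Y=\theta\w a_1^2\nabla^kW$, and then $Y=\w a_1^2\nabla^{k-i+1}W$. Using \eqref{theta} and $|V_a|\le K^C$ on $\{\Phi<1\}$, we get
\begin{align*}
\|\theta\w H_a\nabla^{k-1}W\|^2&\le K^C(D_k+E_k+E_{<k}),\\
\|\w H_a\nabla^{k-i}W\|^2&\le K^C(E_k+E_{<k}),\qquad 2\le i\le k .
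\end{align*}
Consider the terms of $\nabla^k(\theta^2H_aW)$ in which $i\ge1$ derivatives fall on $\theta^2$. They are supported in $\{P=L\}$, and for $i=1$ they retain a factor $\theta$. By these two bounds and \eqref{Ck}, their scalar product with $\w^2\nabla^kW$ is at most
\[
K^C\,\Pi_k^{1/2}(D_k+E_k+E_{<k})^{1/2}
\]
in absolute value.

{\it Step 3: the energy inequality.} Apply \eqref{ims} with $\psi=0$ to $Z=\w\nabla^kW$, and then Lemma~\ref{coercive}. For some $C_2$,
\[
(A_RZ,Z)\ge K^{-C_2}D_k+\tfrac14L\,\Pi_k-CE_k .
\]
Differentiate \eqref{heat} $k$ times and pair the result with $\w^2\nabla^kW$. Steps 1 and 2, with \eqref{theta} for the derivatives of $P$, give
\begin{align*}
\tfrac12\dot E_k+K^{-C_2}D_k+\tfrac14L\,\Pi_k\le{}&CE_k+K^CR^{-1}(D_k+E_k)\\
&+K^C\,\Pi_k^{1/2}(D_k+E_k+E_{<k})^{1/2}\\
&+LK^C(D_{k-1}+E_{<k})^{1/2}E_k^{1/2}.
\end{align*}
Every power of $K$ is $o(L)$ and $o(R)$. Hence, by Young's inequality,
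\[
\dot E_k+K^{-C_2}D_k\le CE_k+L^2K^C(D_{k-1}+E_{<k}).
\]
The coefficient of $E_k$ does not depend on $R$. Gronwall's lemma and induction on $k$ therefore yield, uniformly in $\eta$ and $N$,
\begin{equation}\label{energy}
\sup_{t\le1}E_k(t)+\int_0^1D_k\,dt\preceq\sum_{i\le k}E_i(0).
\end{equation}

{\it Step 4: removing the conditioning.} On $\{\Phi<1\}$ we have $M_j(\gamma)\le M_j(\eta)+K^C$ for all $j\ge1$. Thus $g_p(\eta)\le g_p(\gamma)\le K^Cg_p(\eta)$ there. Multiply \eqref{energy} by $g_p(\eta)^2$ and average over $\eta$ and $N$. By \eqref{theta}, we get $\|g_p\w\nabla^kW\|\preceq\|f\|_{k,p,0}$, now with respect to $\mu$.\epf

From here on, all norms refer to $\mu$.

\begin{lemma}\label{agmon}
For $t\in[0,1]$, we have $\|1_{\{\Phi>0\}}W(t)\|+\|1_{\{\Phi>0\}}f\|\le C/R$.
\end{lemma}

\pf Let $\lambda=(\nu+1)\log R$. We use the weights
\[
\psi=\lambda G(2N_j/K),\quad j\in J,
\]
and, in the singular case, also
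\[
\psi=\lambda G\Big(2\sum_{x\ne y\in\gamma}\varphi_j(x)\,G\big(2r_*/r(x,y)\big)\Big),\quad j\in J\setminus\{0\}.
\]
There are at most $CR^\nu$ of them, and the sets $\{\psi=\lambda\}$ cover $\{\Phi>0\}$. Since $r_*\le1/K$, the condition $\psi\ne0$ forces $M_i>K/2$ for one of boundedly many indices $i$. So \eqref{K} gives $\mu(\psi\ne0)\le CR^{-4\nu-4}$. As $|f|\in L^4(\mu)$, it follows that $\|e^\psi f\|\le C$.

For weights of the first kind, $|\nabla\psi|^2\le C\lambda^2/K\le1$. For those of the second kind, each pair with $x\in\supp\varphi_j$ and $r(x,y)<2r_*$ contributes at most $C\lambda r_*^{-1}(a(x)+a(y))$ to $|a\nabla\psi|$. Here $a(y)\le a(x)+Cr_*/R$. Thus
\[
|a\nabla\psi|\le C\lambda\big(r_*^\alpha\Theta_j+K^2/R\big)\qquad\text{on }\{\Phi<1\}.
\]
Our choice of $r_*$ ensures that $\lambda^2r_*^{2\alpha}K^{C_0}\to0$.

In both cases, \eqref{ims} and Lemma~\ref{coercive} give $(A_RW,e^{2\psi}W)\ge-C\|e^\psi W\|^2$. Hence $\|e^\psi W(t)\|\le C$. So the squared norms of $W(t)$ and $f$ on $\{\psi=\lambda\}$ are at most $CR^{-2\nu-2}$. It remains to sum over the weights.\epf

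\begin{lemma}\label{comm}
For tame families of $n$-forms $Y$ and $Z$,
\[
|(HY,H_aZ)-(H_aY,HZ)|\preceq R^{-\delta/4}.
\]
\end{lemma}

\pf By Lemma~\ref{calculus}, each $a_l$ commutes with each $S_i$ and each $V_{ij}$ up to a small operator. We split the expression into three parts.

{\it Terms without $V$ or $V_a$.} By \eqref{boch}, up to an error $\preceq R^{-1}$,
\[
(\nabla^*\nabla Y,\nabla^*a_1^2\nabla Z)=((\nabla^2Y)^t,a_2^2\nabla^2Z)+((S_1+\cR)\nabla Y,a_1^2\nabla Z).
\]
Subtracting the same expression with $Y$ and $Z$ exchanged leaves
\[
((\nabla^2Y)^t,(a_2^2-a_1^2)\nabla^2Z)+([a_1^2,S_1]\nabla Y,\nabla Z).
\]
The second term is $\preceq R^{-\delta/4}$. Only components with $x_1\ne x_2$ contribute to the first. On them $\nabla^2Y$ and $\nabla^2Z$ are symmetric in the first two slots, while $a_2^2-a_1^2$ is antisymmetric. So the first term vanishes.

{\it Terms with one factor $V$ or $V_a$.} Since $V$ and $V_a$ are symmetric, \eqref{ibp} reduces these terms to $(TY,\nabla Z)-(\nabla Y,TZ)$. Here $T=a_0^2(\nabla V)-\nabla V_a$, and $0$ labels the derivative slot. Up to terms containing $\nabla a$, which are small, $T$ is the sum of the operators
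\[
a_0^2(\nabla V_{ij})-a_i(\nabla V_{ij})a_i .
\]
Their diagonal parts cancel. In their pair parts, each block is multiplied by a difference of two of the numbers $a(x)^2$, $a(x)a(y)$, $a(y)^2$. So $T$ is small by Lemma~\ref{calculus}, 2).

{\it Terms with both factors.} These equal $([V_a,V]Y,Z)$. Modulo small operators,
\[
[V_a,V]=\tfrac12\sum_{i\le j}\sum_{k\le l}(a_i^2-a_k^2)\,[V_{ij},V_{kl}] .
\]
The commutator vanishes if $\{i,j\}$ and $\{k,l\}$ are disjoint. If they share an index $m$, then \eqref{aij} lets us replace both $a_i$ and $a_k$ by $a_m$, again modulo small operators. Thus $[V_a,V]$ is small.\epf

\subsection{Removal of the localization}

\noindent{\it Proof of Theorem~\ref{main} in case} (a). Put $Z=Z_R=(H-A_R)W_R$. By Lemmas~\ref{calculus}, \ref{exist} and \ref{tame}, this family is tame, uniformly in $t\in[0,1]$. It satisfies
\begin{equation}\label{defect}
(\partial_t+H)W=Z,\qquad(\partial_t+A_R)Z=[A_R,H]W .
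\end{equation}

Write $A_R=H_a+B$, where $B=(\theta^2-1)H_a+P$ has the formal adjoint $B^*=H_a(\theta^2-1)+P$. The family $[H,B^*]Z$ is tame. It vanishes on $\{\Phi=0\}$ by the Leibniz rule, because $\theta^2-1$ and $P$ vanish on $\{\Phi\le1/16\}$. Lemmas~\ref{comm} and \ref{agmon} now give
\[
|([A_R,H]W,Z)|\le|([H_a,H]W,Z)|+|(W,[H,B^*]Z)|\preceq R^{-\delta/4}.
\]

Next consider $t=0$. For large $R$, we have $a=1$ near the compact set on which $f$ depends. Thus $(H-H_a)f=\sum_{i\le j}[V_{ij},a_i]f$, which has norm $\preceq R^{-\delta/4}$. Moreover,
\[
\|Z(0)\|^2=((H-H_a)f,Z(0))+((\theta-1)f,(H-H_a)Z(0))-(\theta f,B^*Z(0)).
\]
The last two integrands are supported in $\{\Phi>0\}$. Hence $\|Z(0)\|^2\preceq R^{-\delta/4}$ by Lemma~\ref{agmon}.

By \eqref{ims} and Lemma~\ref{coercive}, $(A_RY,Y)\ge-C\|Y\|^2$ for $n$-forms $Y\in\cL$, and by continuity for all $Y\in\cS\Omega^n$. Gronwall's lemma, applied to the second equation in \eqref{defect}, gives $\sup_t\|Z(t)\|^2\preceq R^{-\delta/4}$. Since $H^{2k}Z$ is tame, we conclude that, for every $k$,
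\begin{equation}\label{final}
\sup_{t\le1}\|H^kZ(t)\|^2=\sup_{t\le1}\,(H^{2k}Z(t),Z(t))\preceq R^{-\delta/8}.
\end{equation}

Let $\hat H$ be the Friedrichs extension of $(H,\cS\Omega^n)$. As $H$ preserves $\cS\Omega^n$, the operator $\hat H^k$ extends $H^k$. The first equation in \eqref{defect} gives
\begin{equation}\label{duhamel}
W_R(t)=e^{-t\hat H}(\theta f)+\int_0^te^{-(t-t')\hat H}Z_R(t')\,dt' .
\end{equation}
Here $\theta f\to f$ in $L^2$ by Lemma~\ref{agmon}, and $\hat H^ke^{-\hat H}$ is bounded. By \eqref{final}, $W_R(1)\to e^{-\hat H}f$ in the graph norm of $\hat H^k$. By Lemmas~\ref{calculus} and \ref{dense}, each $W_R(1)$ is a limit of elements of $\DO^n$ in that norm. Hence so is $e^{-\hat H}f$.

Finally, let $Y\in L^2_\mu\Omega^n$ be orthogonal to $(1+H^k)\DO^n$. Then $Y$ is orthogonal to $(1+\hat H^k)e^{-\hat H}f$ for all $f\in\DO^n$. The operator $(1+\hat H^k)e^{-\hat H}$ is bounded, self-adjoint and injective, and $\DO^n$ is dense. Therefore $Y=0$, and the nonnegative operator $(H^k,\DO^n)$ is essentially self-adjoint.\epf

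\begin{remark}\rm
By \eqref{duhamel}, $e^{-t\hat H}f=\lim_{R\to\infty}W_R(t)$ for $t\in[0,1]$, where $W_R$ is the expectation \eqref{FK}. This is a limiting counterpart, for Gibbs measures, of the probabilistic representation in \cite[Theorem 4.1]{ADL}.
\end{remark}

\end{document}
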